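# A short proof that the clairvoyant demon wins on large complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkler conjectured that, with positive probability, a scheduler who knows the future can keep two independent random walks on a large complete graph apart forever. Gács proved this, and Basu, Sidoravicius and Sly gave a second proof. Both proofs are long multiscale constructions. We give a short, self-contained proof by induction on two inequalities.

## 1. Introduction

Let $(X_i)$ and $(Y_j)$ be independent sequences of i.i.d. uniform elements of $\{1,\dots,M\}$. For convenience we index them by $\mathbb Z$. The *cell* $\langle i,j\rangle$, in column $i$ and row $j$, is *closed* if $X_i=Y_j$ and *open* otherwise. A *path* is a sequence of cells, each immediately to the right of or immediately above the previous one. A path is *open* if all its cells are open.

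As Alon observed, an infinite open path from $\langle1,1\rangle$ is a way to schedule the walks $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ so that they never collide.

**Theorem.** *For all sufficiently large $M$, with positive probability there is an infinite open path from $\langle 1,1\rangle$. More precisely, for $M\ge 10^{46{,}000{,}000}$ this probability is at least $1-M^{-2/3}$.*

### Previous results

The problem comes from Coppersmith, Tetali and Winkler [4]. The probability is zero for $M\le3$. In the unoriented version it is positive exactly when $M\ge4$ (Winkler [10]; Balister, Bollobás and Stacey [1]). Gács [7] showed that, if the oriented model percolates, the probability of being blocked only after distance $n$ decays at most polynomially. This rules out an ordinary Peierls estimate.

To our knowledge there are two earlier proofs of the first sentence of the theorem.

- Gács [8] gave the first, in 73 pages. It constructs a hierarchy of models, each with its own traps, walls and holes, of several kinds.
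- Basu, Sidoravicius and Sly [2] gave the second. It recursively partitions both sequences into random blocks, tracks four kinds of connection between blocks, and proves a tail estimate in five cases. It also imports its main block estimates and its assignments of sub-blocks from Basu and Sly [3].

### What is new

Our contribution is the proof. It has no hierarchy of random blocks or walls and no routing of paths through sub-blocks. Each quantity at scale $k$ is defined directly from $X$ and $Y$, without reference to smaller scales. The only results we assume are the inequalities of Markov, Hölder and Minkowski. We have not optimized the threshold for $M$, and we do not claim that it improves on what the earlier proofs would give.

Two devices shorten the argument.

1. **Drift of dual walks.** Paths can be blocked only by dual walks, which we call fences. Fences tend to drift to the north-west, and a *defect* is a fence that fails to do so. Our first inequality says that defects are rare. Defects that share no row and no column are independent, so in a box of the next scale they usually all lie in one narrow strip. It is then enough that open paths cross this strip fairly often.

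2. **A submultiplicative crossing cost.** Our second inequality supplies those crossings. It bounds a high moment of the *cost* $1/\mathbb P(\text{crossing}\mid X)$. The exit row of a crossing is left free, so crossings can be concatenated at stopping times. A block of columns preceded by $d$ good blocks can be attempted at order $d$ independent heights, which divides a large cost by order $d$. This gain pays for the unknown position of the first bad block. A single renewal inequality then handles all arrangements of bad blocks.

Several ideas are borrowed. Separating independent obstacles from aligned ones, passing the latter through holes, and giving up a little slope at each scale come from Gács [8]. Controlling the lower tail of a conditional crossing probability with a slowly decreasing exponent, and improving it by trying many positions, come from [2, 3]. Lemma 1 is the standard duality for oriented percolation (see [6]), proved by the reachable-set method of Lipschitz percolation [5]. Hilário, Sá, Sanchis and Teixeira [9] earlier replaced random blocks by fixed ones in the related model of stretched lattices.

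### Scales

Put $\ell_1=\lfloor M^{1/23}\rfloor$ and, for $k\ge1$,
$$
L_k=\lfloor\sqrt{\ell_k}\rfloor,\qquad \ell_{k+1}=L_k\ell_k,\qquad m_k=32\ell_k,\qquad
\sigma_k=\tfrac12\left(1+\tfrac1k\right),\qquad s_k=200\left(1+\tfrac1k\right).
$$
Assume $M\ge10^{46{,}000{,}000}$, so that $\ell_1\ge10^{2{,}000{,}000}$ and $\ell_k^{1.4}\le\ell_{k+1}\le\ell_k^{1.5}$. Since $k^3\le 50\cdot1.4^{k-1}$, we have
$$
\ell_k\ge 10^{40000k^3}\qquad\text{for all }k\ge1. \tag{1}
$$
Whenever an estimate below needs $\ell_k$ to be large, (1) suffices. When $k$ is fixed, we write $\ell,L,m$ for $\ell_k,L_k,m_k$.

## 2. Fences

Identify the cell $\langle i,j\rangle$ with the square $[i-1,i]\times[j-1,j]$. A *point* is an element of $\mathbb Z^2$, that is, a corner of a cell. Distances $|u-v|$ are in the maximum norm.

A *fence* is a finite sequence of points in which each step is one of the following:

- a step $(-1,0)$ or $(0,1)$, which is always allowed;
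- a diagonal step $(1,-1)$, which is allowed only if the cell it crosses is closed.

Whether a sequence of points in a rectangle of cells is a fence depends only on the cells of that rectangle.

A path $\pi$ from $\langle a+1,r\rangle$ to $\langle b,r'\rangle$ consists of the cells
$$
\langle i,j\rangle\quad\text{with}\quad a<i\le b,\quad f(i-1)\le j\le f(i), \tag{2}
$$
for a nondecreasing function $f$ with $f(a)=r$ and $f(b)=r'$. The *strip of $\pi$* is $\{a\le x\le b\}$. A point $(x,y)$ of this strip is *above* $\pi$ if $y\ge f(x)$, and *below* $\pi$ otherwise.

**Lemma 1 (duality).**

(a) *A fence that stays in the strip of an open path cannot go from above the path to below it.*

(b) *Let $a,b\ge1$. If no open path joins $\langle1,1\rangle$ to $\langle a,b\rangle$, then some fence in $[0,a]\times[0,b]$ goes from $\{(0,1),(a,b)\}$ to $\{(0,0),(a,b-1)\}$.*

(c) *If no infinite open path starts at $\langle1,1\rangle$, then some fence goes from $(0,1)$ to $(0,0)$.*

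*Proof.* (a) Steps up or to the left preserve the property of being above. Suppose a diagonal step starts at $(i-1,j)$ with $j\ge f(i-1)$. The cell $\langle i,j\rangle$ is closed, so $j>f(i)$ by (2). Hence the new point $(i,j-1)$ is above the path.

(b) Suppose there is no such fence. Let $U$ be the set of points reachable from $\{(0,1),(a,b)\}$ by fences in the rectangle, and put $f(x)=\min\{y:(x,y)\in U\}$. Within the rectangle, $U$ is closed under steps up and to the left. Therefore $f$ is nondecreasing, $f(0)=1$ and $f(a)=b$.

If a cell $\langle i,j\rangle$ with $f(i-1)\le j\le f(i)$ were closed, then $(i-1,j)\in U$ would give $(i,j-1)\in U$, contradicting the definition of $f(i)$. So these cells form an open path from $\langle1,1\rangle$ to $\langle a,b\rangle$.

(c) Repeat this argument in the quadrant $[0,\infty)^2$, with $U$ the set reachable from $(0,1)$ and with $\min\emptyset=\infty$. If $(0,0)\notin U$, we obtain an infinite open path. (It ends in a vertical ray if $f$ takes the value $\infty$.) ∎

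Let $h(x,y)=y-x$. A step up or to the left increases $h$ by $1$, and a diagonal step decreases it by $2$.

**Definition.** A *$k$-defect* is a fence, from $u$ to $v$ say, that stays within distance $\ell_k$ of $u$ and satisfies
$$
|v-u|=\ell_k,\qquad h(v)-h(u)<\sigma_k\ell_k .
$$
A fence is *$k$-regular* if none of its consecutive pieces is a $k$-defect.

**Lemma 2 (drift).** *A $k$-regular fence from $u$ to $v$ satisfies*
$$
h(v)-h(u)\ge\sigma_k|v-u|-3\ell. \tag{3}
$$
*If in addition $h(v)\le h(u)$, then the fence stays within distance $12\ell$ of $u$.*

*Proof.* Starting from $u$, cut the fence each time it first reaches distance $\ell$ from the previous cut point. This gives some number $n$ of complete pieces, followed by a remainder. Along each complete piece $h$ increases by at least $\sigma_k\ell$. Along the remainder it decreases by at most $2\ell$. Since $|v-u|\le(n+1)\ell$ and $\sigma_k\le1$, we get (3).

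If $h(v)\le h(u)$ and $w$ is a point of the fence, apply (3) to the pieces before and after $w$. This gives $0\ge\frac12|w-u|-6\ell$. ∎

**Lemma 3 (gluing).** *Let $R$ be a rectangle of $a$ columns and $b$ rows, with $\frac34a\le b\le a$, that contains no $k$-defect. Suppose $R$ contains an open path starting at its bottom-left cell and an open path ending at its top-right cell, each meeting more than $12\ell$ columns. Then an open path joins these two cells.*

*Proof.* We may take $R=[0,a]\times[0,b]$. Note that $a>12\ell$ and that every fence in $R$ is $k$-regular. We exclude the four fences allowed by Lemma 1(b).

A fence from $(0,1)$ to $(0,0)$, or from $(a,b)$ to $(a,b-1)$, decreases $h$. By Lemma 2 it stays in the strip of the given path at that corner. It goes from above that path to below it, contrary to Lemma 1(a).

A fence from $(0,1)$ to $(a,b-1)$ decreases $h$ and travels farther than $12\ell$, contrary to Lemma 2.

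A fence from $(a,b)$ to $(0,0)$ changes $h$ by $a-b\le a/4<a/2-3\ell$, contrary to (3). ∎

## 3. Crossing costs

Write $\mathbb P_X$ for conditional probability given the sequence $X$. For integers $a<b$ and $y$, let $\tau(a,b;y)$ be the least $r$ such that an open path joins $\langle a,y+1\rangle$ to $\langle b,r\rangle$, or $\infty$ if there is none. Say that *$[a,b]$ is crossed from level $y$* if $\tau(a,b;y)\le y+b-a$. Define
$$
q(a,b)=\mathbb P_X\big([a,b]\text{ is crossed from level }y\big),\qquad F(a,b)=1/q(a,b).
$$
These do not depend on $y$. We call $F(a,b)$ the *cost* of $[a,b]$, and we put $F(a,a)=1$.

We use the following **restart principle**. Given $X$, the event $\{\tau(a,b;y)=r\}$ depends only on rows $y+1,\dots,r$, whereas the event that $[b,c]$ is crossed from level $r$ depends only on rows $r+1,\dots,r+c-b$. If both occur, the two paths are joined by the step from $\langle b,r\rangle$ to $\langle b,r+1\rangle$.

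The cost has three basic properties.

**(F1)** $1\le F(a,b)\le(1-2/M)^{-(b-a)}$.

Indeed, the staircase formed by the cells $\langle a+j-1,j\rangle$ and $\langle a+j,j\rangle$, for $1\le j\le b-a$, is open provided each of these $Y_j$ avoids at most two given values.

**(F2)** $F(a,c)\le F(a,b)F(b,c)$ for $a\le b\le c$.

This follows from the restart principle by summing over the values $r\le b-a$ of $\tau(a,b;0)$.

**(F3)** $F(a,b)$ is a function of $X_a,\dots,X_b$. It has the law of $F(0,b-a)$ and is independent of $(X_i)_{i\le a}$.

For the independence, note that adding a constant modulo $M$ to all the $X_i$ does not change $F(a,b)$, because the law of $Y$ is invariant under the same operation. So $F(a,b)$ depends only on the differences $X_{i+1}-X_i \bmod M$ for $a\le i<b$, and these are independent of $(X_i)_{i\le a}$.

Now fix $k$, and put $F_i=F((i-1)m,im)$ and $q_i=1/F_i$. By (F3), the $F_i$ are i.i.d. For $1\le d\le L$, let
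$$
\eta_d=\mathbb P_X\big(\text{the rectangle with columns }0,\dots,dm\text{ and rows }1,\dots,Lm\text{ contains a }k\text{-defect}\big).
$$
Call $d$ *good* if
$$
F_1,\dots,F_d\le\ell^{1/5}\qquad\text{and}\qquad \eta_d\le 1/\ell .
$$
This event is determined by $X_0,\dots,X_{dm}$. If $d$ is good, so is every smaller positive integer.

**Lemma 4 (gain).** *If $8\le d\le L$ and $d-1$ is good, then*
$$
F(0,dm)\le 64\,F_1\max\left\{1,\frac{F_{d-1}F_d}{d}\right\}.
$$

*Proof.* Work under $\mathbb P_X$. Let $J=\lfloor d/8\rfloor\ge d/16$. For $1\le t\le J$ put
$$
y_t=(d-2t)m\ge\tfrac34dm,\qquad T_t=\tau\big((d-2)m,(d-1)m;\,y_t\big).
$$
Let $O$ be the event that $[0,m]$ is crossed from level $0$. Let $H_t$ be the event that $T_t\le y_t+m$ and that $[(d-1)m,dm]$ is crossed from level $T_t$.

By the restart principle, $H_t$ has probability $p=q_{d-1}q_d$. It depends only on rows $y_t+1,\dots,y_t+2m$, and $O$ depends only on rows $1,\dots,m$. Hence $O,H_1,\dots,H_J$ are independent.

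On $H_t$, let $R_t$ be the rectangle with columns $0,\dots,(d-1)m$ and rows $1,\dots,T_t$. Let $H_t^*$ be the event that $H_t$ occurs and $R_t$ contains a $k$-defect. For each $r$, the event that $T_t=r$ and this rectangle contains a $k$-defect depends only on rows up to $r$. Restarting at level $r$ and summing over $r\le y_t+m$ gives
$$
\mathbb P_X(H_t^*)\le\eta_{d-1}\,q_d .
$$

Suppose $O$ and $H_t$ occur but $H_t^*$ does not. Since $\frac34dm\le T_t\le(d-1)m$, the rectangle $R_t$ has the shape required in Lemma 3. The event $O$ and the definition of $T_t$ supply the two paths required there. So an open path joins $\langle0,1\rangle$ to $\langle(d-1)m,T_t\rangle$. By $H_t$, it continues to column $dm$, arriving in a row at most $T_t+m\le dm$. Thus $[0,dm]$ is crossed from level $0$. Consequently
$$
q(0,dm)\ \ge\ q_1\big(1-(1-p)^J\big)-J\eta_{d-1}q_d\ \ge\ \tfrac12q_1\min\{1,Jp\}-J\eta_{d-1}q_d .
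$$
Since $d-1$ is good, $J\eta_{d-1}\le\frac18\ell^{-1/2}\le\frac14q_1q_{d-1}$. The subtracted term is therefore at most $\frac14q_1p\le\frac14q_1\min\{1,Jp\}$. We conclude that
$$
q(0,dm)\ge\tfrac14q_1\min\{1,Jp\}\ge\tfrac1{64}q_1\min\{1,dp\}. \qquad ∎
$$

## 4. The induction

Write $\|V\|_s=(\mathbb E|V|^s)^{1/s}$.

**Proposition 5.** *For every $k\ge1$,*
$$
\mathbb P(\text{a }k\text{-defect starts at the origin})\le\ell_k^{-20}, \tag{A$_k$}
$$
$$
\|F(0,m_k)\|_{s_k}\le100^k. \tag{B$_k$}
$$

By translation invariance, $(\mathrm A_k)$ applies equally to any other starting point.

*Proof.* Since $\sigma_1=1$, a $1$-defect must contain a diagonal step. A $1$-defect from the origin therefore requires a closed cell in $[-\ell_1,\ell_1]^2$. This has probability at most $4\ell_1^2/M\le\ell_1^{-20}$, which gives $(\mathrm A_1)$. By (F1), $F(0,m_1)\le(1-2/M)^{-32\ell_1}\le2$, which gives $(\mathrm B_1)$.

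Now assume $(\mathrm A_k)$ and $(\mathrm B_k)$, and put $G=100^k$. Since $s_k\ge200$, Markov's inequality gives
$$
\mathbb P\big(F(0,m)>\ell^{1/5}\big)\le G^{200}\ell^{-40}\le\ell^{-39}. \tag{4}
$$

### Proof of $(\mathrm B_{k+1})$

Write $s=s_k$ and $s'=s_{k+1}<s$. Let $D$ be the least $d\in\{1,\dots,L\}$ that is not good, with $D=\infty$ if there is none. A union bound and $(\mathrm A_k)$ give $\mathbb E\eta_L\le(Lm+2)^2\ell^{-20}$. By (4) and Markov's inequality,
$$
\mathbb P(D\le L)\le L\ell^{-39}+\ell\,\mathbb E\eta_L\le1/\ell .
$$

Define
$$
W=64\max\left\{F_1F_2\cdots F_7,\ \max_{8\le d\le L}\frac{F_1F_{d-1}F_d}{d}\right\}.
$$
By (F2) for $d\le7$, and by Lemma 4 for $d\ge8$,
$$
F(0,dm)\le W\qquad\text{for }0\le d\le\min\{D,L\}. \tag{5}
$$
The $F_i$ are independent, so $(\mathrm B_k)$ gives
$$
\mathbb E W^s\le64^s\Big(G^{7s}+G^{3s}\sum_{d\ge8}d^{-s}\Big)\le G^{8s}.
$$
Also
$$
\frac1{s'}-\frac1s=\frac1{200(k+1)(k+2)}\ge\frac1{1200k^2}.
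$$
Hölder's inequality and (1) now give
$$
\kappa:=\big\|W\mathbf 1_{\{D\le L\}}\big\|_{s'}\le G^8\,\ell^{-1/(1200k^2)}\le G^{-8}.
$$

Let $g=\max_{0\le j\le L}\|F(0,jm)\|_{s'}$, which is finite by (F1). For $j\le L$, on the event $\{D\le j\}$ we split $[0,jm]$ at $Dm$. The variable $F(0,dm)\mathbf 1_{\{D=d\}}$ is determined by $X_0,\dots,X_{dm}$. So (F2), (F3) and (5) give
$$
\mathbb E\big[F(0,jm)^{s'};\,D\le j\big]
\le\sum_{d=1}^j\mathbb E\big[F(0,dm)^{s'};\,D=d\big]\ \mathbb E\big[F(dm,jm)^{s'}\big]
\le(\kappa g)^{s'}. \tag{6}
$$
On $\{D>j\}$ we have $F(0,jm)\le W$ by (5). Hence $g\le G^8+\kappa g$, and so $g\le2G^8$.

Finally take $j=L$. On $\{D>L\}$ we have $F_{L-1}F_L\le\ell^{2/5}\le L$, so Lemma 4 gives the better bound $F(0,Lm)\le64F_1$. Together with (6), this yields
$$
\|F(0,Lm)\|_{s'}\le64G+\kappa g\le64G+2\le100^{k+1}.
$$
Since $Lm=m_{k+1}$, this is $(\mathrm B_{k+1})$.

### Proof of $(\mathrm A_{k+1})$

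Put $N=\ell_{k+1}$, $\Lambda=[-N,N]^2$ and $K=\lceil\ell^{1/3}\rceil$. The box $\Lambda$ has at most $9\ell^3$ points. Let $Z$ be the set of points of $\Lambda$ at which a $k$-defect starts. We define two exceptional events.

Let $E_1$ be the event that two points of $Z$ differ by at least $2\ell$ in both coordinates. For two points so separated, the events that $k$-defects start at them involve disjoint sets of columns and disjoint sets of rows, so they are independent. Hence
$$
\mathbb P(E_1)\le(9\ell^3)^2\ell^{-40}=81\ell^{-34}.
$$

Let $E_2$ be the event that, for some point $(c,y)\in\Lambda$, the interval $[c-16\ell,c+16\ell]$ is crossed from none of the levels $y,y+m,\dots,y+(K-1)m$. This interval has length $m$, so the $K$ crossing events are independent given $X$. By (4),
$$
\mathbb P(E_2)\le9\ell^3\left(\ell^{-39}+(1-\ell^{-1/5})^K\right)\le18\ell^{-36}.
$$

If $E_1$ fails, then $Z$ lies in a vertical strip $\{|x-c|<4\ell\}$ or a horizontal strip $\{|y-c|<4\ell\}$, for some integer $c\in[-N,N]$. To see this, suppose that no such vertical strip contains $Z$. Then some $u,v\in Z$ have $|u_x-v_x|\ge4\ell$, and so $|u_y-v_y|<2\ell$. Each $w\in Z$ differs horizontally by at least $2\ell$ from one of $u,v$. It therefore differs vertically by less than $2\ell$ from that point, and so $|w_y-u_y|<4\ell$.

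**Claim.** *If $E_2$ fails and $Z\subset\{|x-c|<4\ell\}$ for an integer $c\in[-N,N]$, then no $(k+1)$-defect starts at the origin.*

The reflection $(x,y)\mapsto(-y,-x)$ preserves the law of the closed cells, the rules for fences, distances, $h$ and $\Lambda$. It exchanges vertical and horizontal strips. So the Claim implies that a $(k+1)$-defect starts at the origin with probability at most
$$
\mathbb P(E_1)+2\,\mathbb P(E_2)\le\ell^{-30}\le N^{-20},
$$
which is $(\mathrm A_{k+1})$.

*Proof of the Claim.* Take a fence in $\Lambda$ from the origin to a point $z$ with $|z|=N$. It suffices to show that
$$
h(z)\ge\sigma_kN-3Km, \tag{7}
$$
because $3Km/N\le200\ell^{-1/6}\le\frac1{2k(k+1)}=\sigma_k-\sigma_{k+1}$.

Let $S=\{|x-c|\le4\ell\}$. Any piece of the fence that avoids the interior of $S$ is $k$-regular. In particular, (7) follows from (3) if the fence misses $S$. Otherwise, let $u$ and $v$ be its first and last points in $S$. We first show that
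$$
v_y-u_y>-Km. \tag{8}
$$

Suppose not. Since $E_2$ fails, some open path $\pi$ runs from column $c-16\ell$ to column $c+16\ell$ within rows $v_y+1,\dots,v_y+Km$. Then $u$ is above $\pi$ and $v$ is below it. So there are two successive visits $u',v'$ of the fence to $S$ with $u'$ above $\pi$ and $v'$ below $\pi$.

By Lemma 1(a), these visits are not joined by a single step. They are therefore joined by an excursion outside $S$. Each step changes $x$ by at most $1$, so $u'$ and $v'$ lie on the same boundary line of $S$. It follows that the excursion is $k$-regular and that $v'$ is vertically below $u'$, whence $h(v')<h(u')$. By Lemma 2 the excursion stays within distance $12\ell$ of $u'$, and hence inside the strip of $\pi$. This contradicts Lemma 1(a) and proves (8).

From (8) and $|v_x-u_x|\le8\ell$ we obtain
$$
h(v)-h(u)\ \ge\ |v_y-u_y|-2Km-8\ell\ \ge\ |v-u|-2Km-16\ell .
$$
The piece of the fence up to $u$ is a single point or avoids the interior of $S$. The same holds for the piece from $v$ onwards. Applying (3) to both and adding, we get
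$$
h(z)\ge\sigma_k\big(|u|+|v-u|+|z-v|\big)-2Km-22\ell\ge\sigma_kN-3Km .
$$
This proves (7), and with it the Claim and Proposition 5. ∎

## 5. Proof of the theorem

Suppose no infinite open path starts at $\langle1,1\rangle$. By Lemma 1(c), some fence goes from $u=(0,1)$ to $(0,0)$. It decreases $h$, so it contains a diagonal step. Let $\rho$ be its greatest distance from $u$.

If $\rho\le12\ell_1$, then one of the $(24\ell_1)^2$ cells of $u+[-12\ell_1,12\ell_1]^2$ is closed. Otherwise $12\ell_k<\rho\le12\ell_{k+1}$ for some $k\ge1$. By Lemma 2 the fence is then not $k$-regular, so a $k$-defect starts within distance $12\ell_{k+1}$ of $u$.

By Proposition 5, the probability that there is no infinite open path from $\langle 1,1\rangle$ is therefore at most
$$
\frac{(24\ell_1)^2}{M}+\sum_{k\ge1}(25\ell_{k+1})^2\ell_k^{-20}
\ \le\ 576\,\ell_1^{-21}+625\sum_{k\ge1}\ell_k^{-17}
\ \le\ \ell_1^{-16}\ \le\ M^{-2/3}. \qquad ∎
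$$

**Remark.** Almost surely every letter occurs infinitely often in each walk, so an infinite open path advances both walks infinitely often. The theorem also holds for the complete graph without loops, which is the setting of [8]. Collapsing each run of equal letters in $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ gives two independent simple random walks on that graph, with uniform starting points. An infinite open path for the original sequences projects to one for the collapsed sequences.
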